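# Converse Theorems for the Two-User AWGN Multi-Way Relay Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

The additive white Gaussian noise multi-way relay channel is considered, in which every node has signal-to-noise ratio (SNR) $P$ and each user's input depends only on its message. For three or more users, the common-rate capacity is known to equal the cut-set bound. For two users, it has been known to lie between the lattice rate $\frac12\ln(\frac12+P)$ and the cut-set bound $\frac12\ln(1+P)$, which are about $1/(4P)$ nats apart at high SNR. In this paper, a converse based on estimating the sum of the codewords is developed. It is shown that the two-user capacity is strictly below the cut-set bound at every SNR, and that it exceeds the lattice rate by at most $4/P^2$ nats. The term $\frac12$ in the lattice rate is therefore a property of the channel, and not of lattice codes. The order $P^{-2}$ is shown to be exact up to a logarithmic factor.

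## 1 Introduction

We consider the additive white Gaussian noise (AWGN) multi-way relay channel (MWRC), in which $L$ users exchange messages through a relay. Ong, Kellett, and Johnson [1] showed that, when all nodes have the same power $P$, the cut-set bound is the common-rate capacity $C_{\rm CR}$ for all $L\ge3$. For $L=2$, they bounded the capacity between $\frac12\ln(\frac12+P)$ and $\frac12\ln(1+P)$. We treat this remaining case, in the same channel model, and show that:

- for every $P>0$, the capacity is strictly less than $\frac12\ln(1+P)$,
- as $P$ increases, the capacity is $\frac12\ln(\frac12+P)+O(P^{-2})$.

The rate $\frac12\ln(\frac12+P)$ is achieved by functional-decode-forward, also called compute-and-forward, with lattice codes [4], [5], [6]. Later work extended the capacity result to a range of relay powers [2] and combined lattice codes with other strategies [7]. To our knowledge, the cut-set bound has remained the best upper bound for two users. It has been conjectured to be achievable (see [4, Section III], and [8] for a similar conjecture). Our first result disproves the conjecture recorded in [4].

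Bounds below the cut-set bound are known for Gaussian relay channels with one source [9], [10], [11], and for the diamond channel [12]. From [9], [10] we take the idea of exploiting how little of the relay's rate can be spent on its own noise. In the MWRC, the uplink cut alone allows the relay to decode either codeword when given the other, so the obstruction has to come from the interaction of the two codebooks. We show that an efficient relay must be able to estimate the real sum of the codewords, and that codebooks which permit this lose about $1/(4P)$ nats.

The exact two-user capacity at finite SNR is not determined here. Our upper bounds do not cover users who adapt their inputs to their received signals, as is allowed in [2].

## 2 Preliminary

We first explain the origin of the term $\frac12$ with an idealized calculation, which is not used in the proofs. Let $X_1,X_2$ be independent codewords of rate $R$, and suppose that the relay decodes $S=X_1+X_2$. Per channel use,

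$$R+I(X_1;S)=H(S)\le\tfrac12\ln(1+2P).$$

If $X_1$ and $X_2$ were Gaussian, $I(X_1;S)$ would be $\frac12\ln2$, which would give $R\le\frac12\ln(\frac12+P)$.

There are two obstacles to a proof along these lines. The relay is not required to decode anything, and codewords are not Gaussian. Since the effect sought is of order $1/P$, both must be handled with errors of smaller order. Section 5.3 deals with the first obstacle, and Section 5.4 with the second.

Logarithms are natural and rates are in nats. For random vectors in $\mathbb R^n$, we write

$$\langle A,B\rangle=\tfrac1nE[A^{\mathsf T}B],\qquad \|A\|^2=\langle A,A\rangle,\qquad \operatorname{mmse}(A|B)=\|A-E[A|B]\|^2 .$$

Entropies, mutual informations, and divergences are also divided by $n$. The symbols $N,N',N''$ denote standard Gaussian vectors, independent of each other and of the codewords. We use the maximum-entropy bound

$$h(A|B)\le\tfrac12\ln\big(2\pi e\|A-g(B)\|^2\big),\tag{1}$$

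valid for every function $g$. It implies that, for $N'$ independent of $(A,B)$,

$$I(A;\sqrt\lambda A+N'|B)\le\tfrac12\ln\big(1+\lambda\operatorname{mmse}(A|B)\big).\tag{2}$$

## 3 Channel Model

Nodes 1 and 2 are the users, and node 0 is the relay.

**Definition 1.** *The two-user AWGN MWRC has uplink $Y_0=X_1+X_2+N_0$ and downlinks $Y_i=X_0+N_i$, $i=1,2$. The noises are independent standard Gaussian vectors. The power constraints are $\|X_1\|^2\le P$, $\|X_2\|^2\le P$, and $\|X_0\|^2\le P_0$.*

**Definition 2.** *In a code of length $n$ and common rate $R$, the messages $W_1,W_2$ are independent, and each is uniform on a set of size $\lceil e^{nR}\rceil$. User $i$ sends a function $X_i$ of $W_i$. Each relay input is a function of the relay's past outputs. User $i$ decodes the other message from $(Y_i,W_i)$.*

**Definition 3.** *The common-rate capacity $C_{\rm CR}$ is the supremum of the rates for which there are codes with arbitrarily small average error probability.*

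This is the restricted MWRC of [1], [3]. Our converse does not use the causality of the relay, so it also applies to the two-phase model of [4]. We write

$$C_1=\tfrac12\ln(1+P),\qquad C_0=\tfrac12\ln(1+P_0),\qquad R_{\rm lat}=\tfrac12\ln\big(\tfrac12+P\big),$$

and $x^+=\max\{x,0\}$. Note that

$$C_1-R_{\rm lat}=\tfrac12\ln\Big(1+\frac1{2P+1}\Big)\le\frac1{4P}.\tag{3}$$

## 4 Existing Results

### 4.1 Capacity Bounds

**Proposition 1** ([1], [3], [4]). *The relay can reliably decode the modulo sum of two lattice codewords at any positive rate below $R_{\rm lat}$, and either user can recover the other message from this sum. Moreover,*

$$\min\{R_{\rm lat}^+,C_0\}\le C_{\rm CR}\le\min\{C_1,C_0\}.$$

The next statement is compress-forward with Wyner–Ziv binning and quantization noise variance $\Delta$.

**Proposition 2** ([13]; see also [3]). *Let $\Delta>0$. If the relay can deliver a common index to both users at a rate above $\frac12\ln(1+\frac{1+P}{\Delta})$, then they can exchange messages at any rate below $\frac12\ln(1+\frac P{1+\Delta})$.*

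### 4.2 Properties of Gaussian Channels

**Proposition 3** ([14]). *If $\|A\|<\infty$ and $N'$ is independent of $(A,B)$, then*

$$I(A;\sqrt\lambda A+N'|B)=\frac12\int_0^\lambda\operatorname{mmse}(A|B,\sqrt\mu A+N')\,d\mu,$$

*and the integrand is nonincreasing in $\mu$.*

**Proposition 4** ([15], [16], [17]). *Let $X$ be a finitely supported random vector, and let $\mathsf H$ be a matrix. The mutual information between $X$ and $\mathsf HX$ plus independent standard Gaussian noise depends on $\mathsf H$ only through $\mathsf H^{\mathsf T}\mathsf H$, and is a concave function of this positive semidefinite matrix.*

**Proposition 5** ([18]). *If the law of $Z$ has divergence $\delta$ from $\mathcal N(0,v\mathsf I)$, then $Z$ can be coupled with $Z^*\sim\mathcal N(0,v\mathsf I)$ so that $\|Z-Z^*\|^2\le2v\delta$.*

## 5 A Converse Based on Estimating the Sum

### 5.1 Admissible Triples

We first replace a code by a more symmetric object. Throughout, $S=X_1+X_2$ and $Y=S+N$.

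**Definition 4.** *A triple $(X_1,X_2,U)$, with $X_1,X_2\in\mathbb R^n$ for some $n$, is* admissible *if:*

1. *$X_1,X_2$ are independent, finitely supported, and of mean zero, with $\|X_1\|^2=\|X_2\|^2=P$;*
2. *for some orthogonal matrix $\mathsf O$, the pair $(\mathsf OX_1,\mathsf OX_2)$ has the law of $(X_2,X_1)$;*
3. *$(X_1,X_2,N)-Y-U$ is a Markov chain, and $I(Y;U)\le C_0$.*

*Its* rate *is $r=I(X_2;U|X_1)$.*

**Lemma 1.** *$C_{\rm CR}$ is at most the supremum of the rates of admissible triples.*

*Proof of Lemma 1.* Take a code of length $n$ and rate $R$. Subtract the means from $X_1$, $X_2$, and $Y_0$, and let $U=Y_1$. Condition 3 holds because $I(Y_0;Y_1)\le I(X_0;Y_1)\le C_0$.

The users' inputs depend only on their messages, so $(W_1,W_2,Y_1)$ and $(W_1,W_2,Y_2)$ have the same law. Fano's inequality at the two users then gives

$$\min\{I(X_2;U|X_1),\,I(X_1;U|X_2)\}\ge R-\delta,$$

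where $\delta\to0$ with the error probability.

Concatenate $2k$ independent copies of $(X_1,X_2,U)$, exchanging the two users in the last $k$ copies. Condition 2 now holds with $\mathsf O$ the permutation that swaps the two halves, and the users have equal powers of at most $P$.

Finally, append one coordinate, which $U$ ignores and $\mathsf O$ fixes. In it, the users send independent uniform signs with a common amplitude that makes their powers exactly $P$. The resulting triple is admissible and has rate at least $\frac{2kn}{2kn+1}(R-\delta)$. Let $k\to\infty$ and $\delta\to0$. □

For an admissible triple, define

$$\eta=C_1-r,\qquad d=C_1-I(X_2;X_2+N),\qquad s=I(Y;U|S),\qquad m=\operatorname{mmse}(S|Y).$$

Here $\eta$ is the loss from the uplink cut-set bound, and $s$ is the rate that the relay spends on its noise.

The noise is rotation invariant. By Condition 2, exchanging the users therefore preserves the informations, errors, and inner products formed from $(X_1,X_2,N)$. We refer to this as *symmetry*. Since $r\le I(X_2;Y|X_1)=C_1-d$, we have

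$$0\le d\le\eta,\qquad h(X_1+N)=h(X_2+N)=\tfrac12\ln\big(2\pi e(1+P)\big)-d.\tag{4}$$

The pair $(Y,U)$ depends on $(X_1,X_2)$ only through $S$, so the chain rule gives

$$r+s=I(Y;U|X_1)\le I(Y;U)\le C_0.\tag{5}$$

### 5.2 Two Inequalities

The first inequality says that if a description of $Y$ keeps nearly all the information about the signal, and nearly none about the noise, then the signal can be estimated accurately from $Y$.

**Lemma 2.** *If $S-Y-V$ is a Markov chain, then*

$$\sqrt m\le\sqrt{2I(S;Y|V)}+\sqrt{2I(Y;V|S)}.$$

*Proof of Lemma 2.* For $\lambda\ge0$, let $T_\lambda=\sqrt\lambda Y+N'$, with $N'$ independent of $(S,Y,V)$. Define

$$F_\lambda=E[Y|S,V,T_\lambda],\qquad G_\lambda=E[Y|V,T_\lambda],\qquad K_\lambda=E[Y|S,T_\lambda].$$

By orthogonality, $\operatorname{mmse}(Y|V,T_\lambda)-\operatorname{mmse}(Y|S,V,T_\lambda)=\|F_\lambda-G_\lambda\|^2$. Proposition 3 and data processing give

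$$\frac12\int_0^\lambda\|F_\mu-G_\mu\|^2d\mu=I(Y;T_\lambda|V)-I(Y;T_\lambda|S,V)=I(S;T_\lambda|V)\le I(S;Y|V).$$

In the same way,

$$\frac12\int_0^\lambda\|F_\mu-K_\mu\|^2d\mu=I(V;T_\lambda|S)\le I(Y;V|S).$$

Given $S$, the vector $Y$ is Gaussian with mean $S$ and identity covariance. So $K_\mu=(S+\sqrt\mu T_\mu)/(1+\mu)$, and

$$(1+\mu)(K_\mu-G_\mu)=S-\big[(1+\mu)G_\mu-\sqrt\mu T_\mu\big].$$

The term in brackets is a function of $(V,T_\mu)$, and $S-Y-(V,T_\mu)$ is a Markov chain. As an estimate of $S$, it therefore has mean-square error at least $m$. Hence

$$\frac{\sqrt m}{1+\mu}\le\|K_\mu-G_\mu\|\le\|F_\mu-G_\mu\|+\|F_\mu-K_\mu\|.$$

Take norms in $L^2([0,\infty),d\mu)$, and use $\int_0^\infty(1+\mu)^{-2}d\mu=1$. □

For the second inequality, we say that $\tilde X$ is a *resample* of $X$ from $B$ if it is drawn from the conditional law of $X$ given $B$, conditionally independently of all other variables. Then $(\tilde X,B)$ has the law of $(X,B)$. For any other vector $A$ with finite second moment,

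$$\langle A,\tilde X\rangle=\langle A,E[X|B]\rangle.\tag{6}$$

**Lemma 3.** *Let $X$, $B$, $B'$ be jointly distributed, with $X$ finitely supported and with $\|B'\|$ and $h(B')$ finite. If $\tilde X$ is a resample of $X$ from $B$, then*

$$I(X;B)\ge h(B')-\tfrac12\ln\big(2\pi e\|B'-\tilde X\|^2\big).$$

*Proof of Lemma 3.* Since $B'-B-\tilde X$ is a Markov chain, $I(X;B)=I(\tilde X;B)\ge I(\tilde X;B')=h(B')-h(B'|\tilde X)$. Now apply (1). □

**Remark 1.** *The proof of Lemma 2 is in the spirit of Lehec's stochastic proof of Proposition 5 [19]. Comparing entropies through a coupling is an idea of Polyanskiy and Wu [20], and the use of Proposition 5 in Lemma 6 below follows theirs.*

### 5.3 An Efficient Relay Can Estimate the Sum

**Lemma 4.** *If $P>3$, every admissible triple satisfies*

$$m\le\frac{P+1}{P-3}\,(8\eta+4s).$$

*Proof of Lemma 4.* Let $\tilde X$ be a resample of $X_1$ from $Y$. We will apply Lemma 2 to $V=(U,\tilde X)$.

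We first bound $\beta=I(Y;\tilde X|S)$. Let $Y'=S+N'$, with $N'$ independent of everything else. Both $S-Y-\tilde X$ and $Y'-S-\tilde X$ are Markov chains, and $h(Y')=h(Y)$. So

$$\beta=I(Y;\tilde X)-I(S;\tilde X)\le I(Y;X_1)-I(Y';\tilde X)=h(Y'|\tilde X)-h(X_2+N).\tag{7}$$

Since $S-E[S|Y]=-(N-E[N|Y])$ and $\langle N,S\rangle=0$,

$$\langle N,E[S|Y]\rangle=\langle N,N-E[N|Y]\rangle=m.$$

By (6) and symmetry, $\langle N,\tilde X\rangle=m/2$. Also, $\|Y'\|=\|Y\|$ and $\langle Y',\tilde X\rangle=\langle Y,\tilde X\rangle-\langle N,\tilde X\rangle$. Therefore

$$\|Y'-\tilde X\|^2=\|Y-\tilde X\|^2+m=\|Y-X_1\|^2+m=1+P+m.$$

From (1), (4), and (7),

$$\beta\le d+\frac m{2(1+P)}.\tag{8}$$

Next, $\tilde X$ is conditionally independent of $(S,U)$ given $Y$. So

$$I(Y;V|S)=s+I(Y;\tilde X|S,U)\le s+I(Y,U;\tilde X|S)=s+\beta.\tag{9}$$

The triples $(Y,U,\tilde X)$ and $(Y,U,X_1)$ have the same law. By (5), $I(Y;V)=I(Y;X_1)+r+s$. Furthermore, $I(S;Y)-I(Y;X_1)=I(X_2;Y|X_1)=C_1-d$. Using the chain $S-Y-V$ and (9),

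$$\begin{aligned}I(S;Y|V)&=I(S;Y)-I(Y;V)+I(Y;V|S)\\&\le(C_1-d)-r-s+(s+\beta)=\eta-d+\beta.\end{aligned}\tag{10}$$

Lemma 2, together with (8)–(10) and $d\le\eta$, gives

$$m\le4I(S;Y|V)+4I(Y;V|S)\le8\eta+4s+\frac{4m}{1+P}.$$

Solving for $m$ completes the proof. □

### 5.4 Estimating the Sum Costs Rate

We now increase the gain of user 1 slightly, and bound the resulting mutual information from both sides.

**Lemma 5.** *For an admissible triple and $\epsilon>0$, let $Y_\epsilon=Y+\epsilon X_1$ and $w=\operatorname{mmse}(X_1|Y_\epsilon)$. Then*

$$r\le\tfrac12\ln(1+P-2\epsilon w)+\tfrac12\ln\Big(1+\frac{\epsilon^2P}2\Big)+\frac m2\Big(\epsilon+\frac{\epsilon^2}4\Big).$$

*Proof of Lemma 5.* Let $X=(X_1,X_2)$. We first bound $I(X;Y_\epsilon)$ from above. Define the matrices $\mathsf A$ and $\mathsf B$ by

$$\mathsf AX=\big(1+\tfrac\epsilon2\big)S,\qquad \mathsf BX=\tfrac\epsilon2(X_1-X_2).$$

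Then $Y_\epsilon=(\mathsf A+\mathsf B)X+N$. By symmetry, the channels $\mathsf A+\mathsf B$ and $\mathsf A-\mathsf B$ have the same mutual information. The average of their Gram matrices is $\mathsf A^{\mathsf T}\mathsf A+\mathsf B^{\mathsf T}\mathsf B$, which is the Gram matrix of $\mathsf A$ stacked on $\mathsf B$. By Proposition 4,

$$I(X;Y_\epsilon)\le I(X;\mathsf AX+N',\mathsf BX+N'')\le I(X;\mathsf AX+N')+I(X;\mathsf BX+N'').$$

The second step holds because the two outputs are conditionally independent given $X$. Apply Proposition 3 to the first term, between the SNRs $1$ and $(1+\epsilon/2)^2$. Apply (2) to the second, with $\|\mathsf BX\|^2=\epsilon^2P/2$. This gives

$$I(X;Y_\epsilon)\le I(S;Y)+\frac m2\Big(\epsilon+\frac{\epsilon^2}4\Big)+\tfrac12\ln\Big(1+\frac{\epsilon^2P}2\Big).\tag{11}$$

For the lower bound, let $\tilde X$ be a resample of $X_1$ from $Y_\epsilon$. By (6), $\langle Y_\epsilon,\tilde X\rangle=(1+\epsilon)P$ and $\langle X_1,\tilde X\rangle=P-w$. Hence $\langle Y,\tilde X\rangle=P+\epsilon w$, and

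$$\|Y-\tilde X\|^2=(1+2P)+P-2(P+\epsilon w)=1+P-2\epsilon w.$$

Lemma 3, with $B=Y_\epsilon$ and $B'=Y$, gives

$$I(X_1;Y_\epsilon)\ge I(S;Y)-\tfrac12\ln(1+P-2\epsilon w).$$

Since $I(X_2;Y_\epsilon|X_1)=C_1-d\ge r$, we obtain

$$I(X;Y_\epsilon)\ge r+I(S;Y)-\tfrac12\ln(1+P-2\epsilon w).\tag{12}$$

Combining (11) and (12), the term $I(S;Y)$ cancels and the lemma follows. □

Lemma 5 will be used at high SNR. For arbitrary SNR we use the next lemma. It says that when $d$ is small, $m$ is at least nearly $2P/(1+2P)$, its value for Gaussian inputs.

**Lemma 6.** *Let $x=P/(1+P)$ and $\omega=\sqrt{2d/(1+P)}$. Every admissible triple satisfies*

$$m\ge\frac x{1+x}\left[2-\frac{8(1+P)(2d+\omega)}{x^2}\right].$$

*Proof of Lemma 6.* Let $w_0=\operatorname{mmse}(X_1|Y)$. By symmetry and the parallelogram law,

$$4w_0=m+\operatorname{mmse}(X_1-X_2|Y)\le m+2P.\tag{13}$$

It remains to bound $w_0$ from below. By (4), the vector $Z=X_2+N$ has divergence $d$ from $\mathcal N(0,(1+P)\mathsf I)$. Let $Z^*$ be given by Proposition 5, with $(Z,Z^*)$ independent of $(X_1,N')$. Put $T=\sqrt xX_1+N'$, and

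$$B=\frac Y{1+P}+\sqrt x\,T=X_1+\frac Z{1+P}+\sqrt xN',\qquad B^*=X_1+\frac{Z^*}{1+P}+\sqrt xN'.$$

Since $\frac1{1+P}+x=1$, we have $\|B-X_1\|=1$, and $B^*$ has the law of $X_1+N$. Also, $\|B-B^*\|\le\omega$.

If $\tilde X$ is a resample of $X_1$ from $B$, then $\|B^*-\tilde X\|\le\omega+\|B-\tilde X\|=1+\omega$. By Lemma 3 and (4),

$$I(X_1;B)\ge C_1-d-\ln(1+\omega).$$

On the other hand, $B$ is a function of $(Y,T)$. By (1) and (4), $I(X_1;Y)\le\frac12\ln(1+x)+d$. So (2) gives

$$I(X_1;B)\le I(X_1;Y)+I(X_1;T|Y)\le\tfrac12\ln(1+x)+d+\tfrac12\ln(1+xw_0).$$

Combining the two bounds,

$$1+xw_0\ge\frac{(1+P)e^{-4d}}{(1+x)(1+\omega)^2}\ge\frac{1+P}{1+x}\,(1-4d-2\omega).$$

Using $P-x=Px$, this becomes

$$w_0\ge\frac P{1+x}-\frac{(1+P)(4d+2\omega)}{x(1+x)}.$$

Substitute this in (13), and use $\frac{4P}{1+x}-2P=\frac{2x}{1+x}$. □

## 6 The Common-Rate Capacity of the Two-User AWGN MWRC

### 6.1 Upper Bound at High SNR

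First, we show that no strategy improves much on the lattice rate, unless the relay has appreciably more power than the users.

**Theorem 1.** *Consider the two-user AWGN MWRC. For all $P,P_0>0$,*

$$C_{\rm CR}\le\tfrac12\ln\big(\tfrac12+P\big)+\frac4{P^2}+\frac3{2P}\left[\ln\frac{1+P_0}{1+P}\right]^+.$$

*Proof of Theorem 1.* If $P\le16$, then $1/(4P)\le4/P^2$, and the claim follows from Proposition 1 and (3).

Let $P>16$ and $\sigma=(C_0-C_1)^+$. By Lemma 1, it suffices to show that every admissible triple has $r\le R_{\rm lat}+4/P^2+3\sigma/P$. We may assume that $r\ge R_{\rm lat}$. Then (3)–(5) give

$$d\le\eta\le C_1-R_{\rm lat}\le\frac1{4P},\qquad s\le\eta+\sigma.$$

By Lemma 4,

$$m\le\frac{17}{13}\Big(\frac3P+4\sigma\Big).\tag{14}$$

We use Lemma 5 with $\epsilon=1/P$, for which $\|Y_\epsilon\|^2=(1+P)(1+2P)/P$. By (1) and (4),

$$I(X_1;Y_\epsilon)=h(Y_\epsilon)-h(X_2+N)\le\tfrac12\ln\frac{1+2P}P+d.$$

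Together with (2), this gives

$$C_1-d=I(X_1;X_1+N')\le I(X_1;Y_\epsilon)+I(X_1;X_1+N'|Y_\epsilon)\le\tfrac12\ln\frac{(1+2P)(1+w)}P+d.$$

Since $e^{-2d}\ge(P+\frac12)/(P+1)$, it follows that

$$1+w\ge\frac{P(1+P)}{1+2P}\,e^{-4d}\ge\frac{P(P+\frac12)}{2(P+1)}\ge\frac P2-\frac14.$$

So $1+P-2w/P\le P\big(1+\frac5{2P^2}\big)$, and the first two terms in Lemma 5 sum to at most

$$\tfrac12\ln P+\frac5{4P^2}+\tfrac12\ln\Big(1+\frac1{2P}\Big)=R_{\rm lat}+\frac5{4P^2}.$$

By (14), the third term is at most

$$\frac{65}{64}\cdot\frac m{2P}\le\frac{85}{128P}\Big(\frac3P+4\sigma\Big)\le\frac2{P^2}+\frac{3\sigma}P.$$

Adding the two bounds proves the theorem. □

It is known that $C_{\rm CR}=C_0$ when $P_0\le P-\frac12$ [2, Theorem 2]. At high SNR, this condition is nearly necessary.

**Corollary 1.** *If $P\ge20$ and $P_0\ge P-\frac12+\frac9P$, then $C_{\rm CR}<\frac12\ln(1+P_0)$.*

*Proof of Corollary 1.* If $P_0>P$, then $C_{\rm CR}\le C_1<C_0$. Otherwise, Theorem 1 gives $e^{2C_{\rm CR}}\le(P+\frac12)e^{8/P^2}$. For $P\ge20$, this is less than $P+\frac12+\frac9P\le1+P_0$. □

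### 6.2 Upper Bound at Every SNR

Next, we show that the cut-set bound is never attained when the powers are equal.

**Theorem 2.** *Consider the two-user AWGN MWRC with $P_0=P$. For all $P>0$,*

$$C_{\rm CR}\le\tfrac12\ln(1+P)-\frac{P^4}{1000\,(1+P)^5}.$$

**Remark 2.** *Theorems 1 and 2 also bound the computation rate of the two-user Gaussian multiple-access channel [6]. Suppose that the relay reliably decodes, at rate $R$, a function of $(W_1,W_2)$ that is one-to-one in each argument, such as a modulo sum. Then $R\le C_1$, so a relay of power $P_0=P$ can forward the function, and $R\le C_{\rm CR}$. No structure is assumed of the codes.*

*Proof of Theorem 2.* Let $c=10^{-3}$, $x=P/(1+P)$, and $y=x/(1+x)\in(0,\frac12)$. By Lemma 1, it suffices to show that no admissible triple has $\eta\le cx^4/(1+P)$. Suppose that one does.

Since $d\le\eta$, we have $(1+P)d\le cx^2$ and $(1+P)\omega\le\sqrt{2c}\,x^2$. Lemma 6 gives

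$$m/y\ge2-16c-8\sqrt{2c}>1.6.\tag{15}$$

We now apply Lemma 2 with $V=U$. By (5), $s\le\eta$. Since $I(S;U)=I(X_1,X_2;U)\ge r$,

$$I(S;Y|U)=I(S;Y)-I(S;U)\le\tfrac12\ln(1+2P)-r=\tfrac12\ln(1+x)+\eta.$$

By convexity on $[0,\frac12]$, $\ln(1+x)=-\ln(1-y)\le(2\ln2)y$. Also, $\eta\le cx(1-x)\le cy$. Lemma 2 therefore gives

$$m/y\le\big(\sqrt{2\ln2+2c}+\sqrt{2c}\big)^2<1.5,$$

which contradicts (15). □

### 6.3 Lower Bound

Functional-decode-forward leaves part of the downlink capacity unused. Spending this part on compress-forward shows that the error term in Theorem 1 cannot be much smaller. The construction only combines the two known strategies of Section 4.1.

**Theorem 3.** *Consider the two-user AWGN MWRC with $P_0=P>\frac12$. Then*

$$C_{\rm CR}\ge\tfrac12\ln\big(\tfrac12+P\big)+\frac1{16(1+P)^2\ln(2+4P)}.$$

*Proof of Theorem 3.* In a fraction $1-\phi$ of each uplink block, the users send lattice codewords and the relay decodes their modulo sum. In the remaining fraction $\phi$, we use Proposition 2 with $\Delta=1/(4P)$. This requires an index of rate $\ln(1+2P)$, and yields the rate

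$$\tfrac12\ln\Big(1+\frac P{1+\Delta}\Big)\ge\tfrac12\ln\big(1+P(1-\Delta)\big)=\tfrac12\ln\big(\tfrac34+P\big).$$

The relay sends the modulo sum and the index to both users during the next block. This is possible if $(1-\phi)R_{\rm lat}+\phi\ln(1+2P)<C_1$. So $\phi$ can approach

$$\phi^*=\frac{\ln\frac{1+P}{1/2+P}}{\ln(2+4P)}\ge\frac1{2(1+P)\ln(2+4P)},$$

where $\phi^*<1$ and we used $\ln(u/v)\ge(u-v)/u$. The gain over $R_{\rm lat}$ is at least

$$\frac{\phi^*}2\ln\frac{3/4+P}{1/2+P}\ge\frac{\phi^*}{8(1+P)}.$$

The rate lost to the one-block delay vanishes as the number of blocks grows. □

### 6.4 The Common-Rate Capacity

Theorems 1–3, together with the result of [1] for three or more users, give the following.

**Theorem 4.** *Consider the restricted $L$-user AWGN MWRC with $P_0=P$.*

- *For every $P>0$, the common-rate capacity equals the cut-set bound $\frac{\ln(1+P)}{2(L-1)}$ if and only if $L\ge3$.*

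- *For $L=2$ and $P>\frac12$,*

$$\frac1{16(1+P)^2\ln(2+4P)}\le C_{\rm CR}-\tfrac12\ln\big(\tfrac12+P\big)\le\frac4{P^2}.$$

- *In particular, for $L=2$ and $P\to\infty$,*

$$C_{\rm CR}=\tfrac12\ln(1+P)-\frac1{4P}+O(P^{-2}).$$
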